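\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tmaj}{T_{\mathrm{maj}}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Noise stability and Condorcet's paradox\\ for more than three alternatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that among low-influence voting rules, majority is the most likely to
rank four alternatives transitively, but that this fails for a large number $k$
of alternatives: the best probability is $\exp(-\Theta(k\log k))$, while
majority achieves only $\exp(-\Theta(k^{5/3}))$. We also show that for every
$k$, majority stochastically minimizes the size of the top cycle.
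\end{abstract}

\section{Introduction}

A society that compares alternatives two at a time may end up with cyclic
preferences. Kalai~\cite{Kalai} expressed the probability of this paradox, for
three alternatives, in terms of noise stability, and he conjectured that among
rules that treat the voters symmetrically it is minimized by majority. The
asymptotic form of his conjecture was one of the first applications of Borell's
inequality~\cite{Borell} to discrete problems~\cite{MOO}. Our subject is the
same question for four or more alternatives.

Suppose that $n$ voters rank $k$ alternatives independently and uniformly at
random. Let $x_{ab}\in\{-1,1\}^n$ have a $1$ in position $v$ if voter $v$
prefers $a$ to $b$. A \emph{rule} is a family $f=(f_{ab})_{a<b}$ of functions
$\{-1,1\}^n\to\{-1,1\}$. It produces a random tournament $T_f$, in which
$a\to b$ if $f_{ab}(x_{ab})=1$ and $b\to a$ otherwise. For a function $g$ on a
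discrete cube, put
\[
 D_v g=\tfrac12\big(g|_{x_v=1}-g|_{x_v=-1}\big).
\]
The \emph{influence} of $v$ on $g$ is $\E(D_vg)^2$. We say that $g$ is
\emph{$\tau$-regular} if $\E g=0$ and all its influences are at most $\tau$, and
that a rule is $\tau$-regular if every $f_{ab}$ is. For small $\tau$, this
excludes dictatorships and fixed outcomes.

Majority is $O(n^{-1/2})$-regular for odd $n$. For a single voter, the
comparisons $ab$ and $ac$ have correlation $1/3$, and comparisons of disjoint
pairs are independent. By the central limit theorem, the majority tournament
therefore converges in law to the tournament $\Tmaj$ in which
\begin{equation}\label{eq:Tmaj}
 a\to b \quad\text{if and only if}\quad Y_a-Y_b+Z_{ab}>0.
\end{equation}
Here the $Y_a$ and the $Z_{ab}=-Z_{ba}$, $a<b$, are independent standard
Gaussians. The best probability of avoiding a paradox is
\[
 R_k=\lim_{\tau\to0}\ \sup\big\{\Pr(T_f\text{ is transitive}):
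 n\ge1,\ f\text{ is $\tau$-regular}\big\}.
\]

The following two theorems are known. In the second, a \emph{Condorcet winner}
is an alternative that beats all the others.

\begin{theorem}[Mossel, O'Donnell and Oleszkiewicz~\cite{MOO}]\label{thm:MOO}
For $k=3$, we have $R_3=\Pr(\Tmaj\text{ is transitive})$.
\end{theorem}

\begin{theorem}[Isaksson and Mossel~\cite{IM}]\label{thm:IM}
For every $k$ and $\epsilon>0$ there is $\tau>0$ such that if all the $f_{ab}$
are equal to the same odd $\tau$-regular function, then
\[
 \Pr(T_f\text{ has a Condorcet winner})
 \le\Pr(\Tmaj\text{ has a Condorcet winner})+\epsilon.
\]
\end{theorem}

Before Theorem~\ref{thm:IM} was proved, Mossel~\cite{Mossel} had shown that
majority is optimal for Condorcet winners up to a factor $k^{o(1)}$. He also
computed that
\begin{equation}\label{eq:five-thirds}
 \Pr(\Tmaj\text{ is transitive})=\exp(-\Theta(k^{5/3})),
\end{equation}
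but he left open whether a comparable bound holds for all low-influence rules.
To our knowledge, it has not been decided for any $k\ge4$ whether majority is
the most transitive rule. The only upper bounds on $R_k$ that we know of are
exponential in $k$; one of them follows by applying Theorem~\ref{thm:MOO} to
disjoint triples.

Our main results show that Theorem~\ref{thm:MOO} extends to four alternatives
and that it does not extend to all $k$. They also determine the order of
$\log R_k$.

\begin{theorem}\label{thm:four}
For $k=4$, we have $R_4=\Pr(\Tmaj\text{ is transitive})$.
\end{theorem}

\begin{theorem}\label{thm:many}
For all sufficiently large $k$,
\[
 k^{-14k}\le R_k\le k^{-k/5}.
\]
In particular, $R_k>\Pr(\Tmaj\text{ is transitive})$ for all sufficiently large
$k$. The lower bound holds even for rules that apply the same odd, monotone
function to every pair, with this function invariant under a transitive group of
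permutations of the voters.
\end{theorem}

The constants $14$ and $1/5$ are not optimized. We do not know the smallest $k$
for which majority fails to be optimal, and the case $k=5$ remains open.

There is, however, a measure of the extent of the paradox for which majority is
optimal for every $k$. A set $S$ of alternatives is \emph{dominant} if $a\to b$
whenever $a\in S$ and $b\notin S$. The smallest non-empty dominant set is called
the \emph{top cycle}, or the Smith set.

\begin{theorem}\label{thm:dominant}
For every $k$ and $\epsilon>0$ there is $\tau>0$ such that for every
$\tau$-regular rule $f$ and every family $\mathcal S$ of sets of alternatives,
\[
 \Pr(\text{some $S\in\mathcal S$ is dominant in }T_f)
 \le\Pr(\text{some $S\in\mathcal S$ is dominant in }\Tmaj)+\epsilon.
\]
\end{theorem}

The family of singletons gives Theorem~\ref{thm:IM}. The families
$\{S:1\le|S|\le j\}$ show that, in the limit $\tau\to0$, the size of the top
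cycle is stochastically smallest under majority. A tournament has a Hamiltonian
cycle exactly when its top cycle contains every alternative, so majority is also
the rule least likely to produce a Hamiltonian cycle. This last event was
studied for majority by Bell~\cite{Bell}.

Our upper bounds use the method of Neeman~\cite{Neeman}, which extends that of
Mossel and Neeman~\cite{MN}. Neeman considered Gaussian vectors
$X_1,\dots,X_N$ with covariance $M\otimes I$, and proved that if every $m_{ij}$
is non-negative then parallel half-spaces maximize
$\Pr(X_i\in A_i\text{ for all }i)$ among sets of given measures. His idea was to
regard the half-space value as a function $J$ of those measures. The entrywise
product of $M$ with the Hessian of $J$ is then, up to a diagonal scaling, minus
the Laplacian of a weighted graph, and this makes $J$ monotone along a
semigroup.

Neeman's theorem does not apply to a whole tournament. A voter's comparisons
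$ab$, $bc$ and $ca$ have pairwise correlations $-1/3$, and no change of signs
makes all three of these positive. Instead, we apply his idea to an entire
event, without splitting it into intersections. Negative correlations are then
harmless, provided that the event compensates for them.

\begin{theorem}\label{thm:signed}
Let $\xi$ be a random vector in $\{-1,1\}^N$ with mean zero and covariance
$M=(m_{ij})$, and suppose that no coordinate of $\xi$ is almost surely a function
of the others. Let $G:\{-1,1\}^N\to\R$ satisfy
\begin{equation}\label{eq:sign}
 m_{ij}\,D_iD_jG\ge0\quad\text{pointwise, for all }i\ne j.
\end{equation}
Let $\xi(1),\dots,\xi(n)$ be independent copies of $\xi$, and put
$x_i=(\xi_i(1),\dots,\xi_i(n))$. For every $\epsilon>0$ there is $\tau>0$, not
depending on $n$, such that all $\tau$-regular functions
$f_1,\dots,f_N:\{-1,1\}^n\to\{-1,1\}$ satisfy
\[
 \E G\big(f_1(x_1),\dots,f_N(x_N)\big)
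 \le\E G(\sgn X_1,\dots,\sgn X_N)+\epsilon,
\]
where $X$ is a Gaussian vector in $\R^N$ with mean zero and covariance $M$.
\end{theorem}

If $G$ is the indicator of $(1,\dots,1)$, then~\eqref{eq:sign} is Neeman's
hypothesis $m_{ij}\ge0$. Sign conditions on mixed derivatives are familiar from
Kahane's form of Slepian's lemma~\cite{Kahane} and from rearrangement
inequalities for supermodular integrands~\cite{BH}.

Let us now deduce Theorems~\ref{thm:four} and~\ref{thm:dominant}. Take
$N=\binom k2$, let $\xi$ list the comparisons made by one voter, and view $G$ as
a function on tournaments. No coordinate of $\xi$ is determined by the others,
because swapping two adjacent alternatives in a ranking changes only one
comparison. The vector $\sgn X$ has the law of $\Tmaj$.

Condition~\eqref{eq:sign} holds automatically for disjoint edges, since then
$m_{ij}=0$. It is also unaffected by the orientation that we choose to record an
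edge, since reversing this choice changes the sign of both factors. So we need
only consider two edges $ab$ and $ac$, for which the correlation is $+1/3$. Fix
the directions of all the other edges, and name $b$ and $c$ so that $b\to c$.
There are four ways to complete the tournament:
\begin{align*}
 T^{\mathrm{top}}&:\ a\to b,\ a\to c, &
 T^{\mathrm{mid}}&:\ b\to a,\ a\to c,\\
 T^{\mathrm{bot}}&:\ b\to a,\ c\to a, &
 T^{\mathrm{cyc}}&:\ a\to b,\ c\to a.
\end{align*}
The last of these contains the cycle $a\to b\to c\to a$. In this notation,
\eqref{eq:sign} reads
\begin{equation}\label{eq:four-terms}
 G(T^{\mathrm{top}})+G(T^{\mathrm{bot}})
 \ge G(T^{\mathrm{mid}})+G(T^{\mathrm{cyc}}).
\end{equation}
Note that reversing either one of the edges $ab$ and $ac$ in $T^{\mathrm{mid}}$
gives $T^{\mathrm{top}}$ or $T^{\mathrm{bot}}$.

For Theorem~\ref{thm:four}, let $k=4$ and let $G$ be the indicator of
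transitivity, so that $G(T^{\mathrm{cyc}})=0$. Suppose that $T^{\mathrm{mid}}$
is transitive. It ranks $b$ above $a$ and $a$ above $c$, and the fourth
alternative can lie in at most one of the two gaps. Hence $a$ is adjacent to $b$
or to $c$. Reversing the edge between adjacent alternatives preserves
transitivity, so the left side of~\eqref{eq:four-terms} is at least $1$.
Theorem~\ref{thm:signed} now gives the upper bound on $R_4$, and majority gives
the matching lower bound.

For Theorem~\ref{thm:dominant}, let $G$ indicate that some $S\in\mathcal S$ is
dominant. If such an $S$ is dominant in $T^{\mathrm{cyc}}$, then the cycle
through $a$, $b$ and $c$ lies entirely inside or entirely outside $S$. In that
case $S$ is dominant in all four tournaments, and~\eqref{eq:four-terms} is an
equality. Suppose instead that $G(T^{\mathrm{cyc}})=0$ and that
$S\in\mathcal S$ is dominant in $T^{\mathrm{mid}}$. The edge $b\to a$ can join
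$S$ to its complement only if $a\notin S$, and the edge $a\to c$ can do so only
if $a\in S$. One of these edges may therefore be reversed while keeping $S$
dominant, and~\eqref{eq:four-terms} follows. There are finitely many families
$\mathcal S$, so one value of $\tau$ works for all of them.

It remains to prove Theorems~\ref{thm:signed} and~\ref{thm:many}.

\section{The noise semigroup}

Throughout this section and the next, $\xi$, $M$ and $x_i$ are as in
Theorem~\ref{thm:signed}. For $f:\{-1,1\}^n\to\R$ with Fourier expansion
$f(x)=\sum_S\hat f(S)\prod_{v\in S}x_v$, the noise semigroup is given by
\[
 (P_tf)(x)=\sum_Se^{-t|S|}\hat f(S)\prod_{v\in S}x_v.
\]
It is a contraction on $L^\infty$, and $D_vP_t=e^{-t}P_tD_v$. We will use
Bonami's hypercontractive inequality~\cite[Chapter~9]{ODonnell}, which says that
$\|P_tf\|_q\le\|f\|_2$ whenever $2\le q\le1+e^{2t}$.

Write $H_\Psi$ for the Hessian of $\Psi$ and $\odot$ for the entrywise product
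of matrices. The next statement is a discrete counterpart of Neeman's semigroup
inequality~\cite{Neeman}. We prove it by revealing one voter at a time, as De,
Mossel and Neeman~\cite{DMN} did for two functions.

\begin{proposition}\label{prop:monotone}
Let $\Psi:(-1,1)^N\to\R$ be smooth, with $M\odot H_\Psi$ negative semidefinite
everywhere, and let $0<t\le1$. If $f_1,\dots,f_N:\{-1,1\}^n\to\{-1,1\}$ are
$\tau$-regular and $g_i=e^{-t}P_tf_i$, then
\[
 \E\Psi\big(g_1(x_1),\dots,g_N(x_N)\big)\le\Psi(0)+C\tau^{t/2},
\]
where $C$ depends only on $\Psi$, $N$ and $t$.
\end{proposition}

\begin{proof}
Let $\mathcal F_v$ be the $\sigma$-algebra generated by $\xi(1),\dots,\xi(v)$,
and let $U_v\in\R^N$ have coordinates $\E(g_i(x_i)\mid\mathcal F_v)$. Then
$U_0=0$, and every $U_v$ lies in the cube $[-e^{-t},e^{-t}]^N$, where the third
derivatives of $\Psi$ are bounded. The $i$th coordinate of $U_v-U_{v-1}$ is
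$z_{v,i}\,\xi_i(v)$, where
\[
 z_{v,i}=\E\big((D_vg_i)(x_i)\mid\mathcal F_{v-1}\big).
\]
The vector $\xi(v)$ is independent of $\mathcal F_{v-1}$ and has mean zero and
covariance $M$. Taylor's theorem therefore gives
\[
 \E\big(\Psi(U_v)\mid\mathcal F_{v-1}\big)
 \le\Psi(U_{v-1})+\tfrac12z_v^T\big(M\odot H_\Psi(U_{v-1})\big)z_v
 +C'\sum_{i=1}^N|z_{v,i}|^3,
\]
with $C'=C'(\Psi,N,t)$. The quadratic term is non-positive, so
\begin{equation}\label{eq:cubic}
 \E\Psi(U_n)\le\Psi(0)+C'\sum_{i=1}^N\sum_{v=1}^n\E|z_{v,i}|^3.
\end{equation}

Since $|D_vg_i|\le1$ and $2+t\le3$, Jensen's inequality gives
$\E|z_{v,i}|^3\le\E|D_vg_i|^{2+t}$. Since $2+t\le1+e^t$, we may apply
hypercontractivity at time $t/2$ to obtain
\[
 \E|z_{v,i}|^3\le\|P_tD_vf_i\|_{2+t}^{2+t}
 \le\|P_{t/2}D_vf_i\|_2^{2+t}
 \le\tau^{t/2}\|P_{t/2}D_vf_i\|_2^2.
\]
Finally,
\[
 \sum_{v=1}^n\|P_{t/2}D_vf_i\|_2^2
 =\sum_S|S|e^{-t(|S|-1)}\hat f_i(S)^2\le\frac1{1-e^{-t}}.
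\]
Inserting these bounds into~\eqref{eq:cubic} proves the claim.
\end{proof}

We also need to know that little is lost in passing from $f_i$ to $g_i$. This
is a special case of a smoothing lemma of Mossel~\cite{Mossel}, and we include
its short proof. From now on, we identify $G$ with its multilinear extension to
$[-1,1]^N$.

\begin{lemma}\label{lem:smoothing}
With $f_i$ and $g_i$ as in Proposition~\ref{prop:monotone},
\[
 \big|\E G\big(f_1(x_1),\dots,f_N(x_N)\big)
 -\E G\big(g_1(x_1),\dots,g_N(x_N)\big)\big|\le Ct,
\]
where $C$ depends only on $G$ and the law of $\xi$.
\end{lemma}

\begin{proof}
We replace $f_i$ by $P_tf_i$ for one index $i$ at a time. The function $G$ is
affine in its $i$th argument, with a slope that is bounded by $\|G\|_\infty$ and
depends only on the other arguments. So the $i$th replacement changes the
expectation by at most $\|G\|_\infty\|h_i\|_2$, where
\[
 h_i=\E\big((f_i-P_tf_i)(x_i)\mid x_j,\ j\ne i\big).
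\]
Let $\zeta_v=\E(\xi_i(v)\mid\xi_j(v),\ j\ne i)$. These variables are independent
and have mean zero. Their common variance $\rho_i^2$ is less than $1$, because
$\xi_i$ is not a function of the other coordinates. By the independence of the
voters,
\[
 h_i=\sum_S(1-e^{-t|S|})\hat f_i(S)\prod_{v\in S}\zeta_v.
\]
The terms of this sum are orthogonal, so
$\|h_i\|_2\le t\max_{s\ge1}s\rho_i^s$. After all the replacements, multiplying
every argument by $e^{-t}$ changes $G$ by at most $Nt\|G\|_\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:signed}}

The matrix $M$ is positive definite, since a linear relation among the
coordinates of $\xi$ would express one of them in terms of the others. Let
$\phi_M$ be the density of $X$, and let $\phi$ and $\Phi$ be the standard
Gaussian density and distribution function. For $b\in\R^N$, define
\[
 K(b;M)=\E G\big(\sgn(X+b)\big)=\int_{\R^N}G(\sgn y)\,\phi_M(y-b)\,dy,
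\]
where $\sgn$ acts on each coordinate. For $u\in(-1,1)^N$, define
\[
 J(u)=K(b;M),\qquad\text{where }b_i=\Phi^{-1}\Big(\frac{1+u_i}2\Big).
\]
Thus $J(u)$ is the value achieved by threshold functions with means
$u_1,\dots,u_N$, and $J(0)=\E G(\sgn X)$. Both $K$ and $J$ are smooth.

\begin{proposition}\label{prop:J}
If~\eqref{eq:sign} holds then, everywhere on $(-1,1)^N$, the matrix
$M\odot H_J$ is negative semidefinite and $J\ge G$.
\end{proposition}

\begin{proof}
We write $K_i$ and $K_{ij}$ for derivatives in $b$. Differentiating under the
integral, and then integrating in $y_i$ over each of the two half-lines, we find
\begin{equation}\label{eq:Ki}
 K_i=2\int_{\{y_i=0\}}(D_iG)(\sgn y)\,\phi_M(y-b)\,dy.
\end{equation}
Repeating this for $j\ne i$ gives
\begin{equation}\label{eq:Kij}
 K_{ij}=4\int_{\{y_i=y_j=0\}}(D_iD_jG)(\sgn y)\,\phi_M(y-b)\,dy.
\end{equation}
By~\eqref{eq:sign}, the weights $a_{ij}=m_{ij}K_{ij}$, $i\ne j$, are
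non-negative.

For the diagonal entries, we use the identity
\[
 \sum_{j=1}^Nm_{ij}\frac{\partial}{\partial b_j}\phi_M(y-b)
 =(y_i-b_i)\,\phi_M(y-b).
\]
In~\eqref{eq:Ki} we have $y_i=0$, and so $\sum_jm_{ij}K_{ij}=-b_iK_i$. Since
$m_{ii}=1$, this says that
\begin{equation}\label{eq:row-sum}
 K_{ii}+b_iK_i=-\sum_{j\ne i}a_{ij}.
\end{equation}
Now $db_i/du_i=1/(2\phi(b_i))$ and $d^2b_i/du_i^2=b_i/(2\phi(b_i))^2$, so the
chain rule yields
\[
 \frac{\partial^2J}{\partial u_i\,\partial u_j}
 =\frac{K_{ij}+\delta_{ij}b_iK_i}{4\phi(b_i)\phi(b_j)}.
\]
Given $z\in\R^N$, put $w_i=z_i/(2\phi(b_i))$. Then~\eqref{eq:row-sum} shows that
\[
 z^T(M\odot H_J)z=-\sum_{i<j}a_{ij}(w_i-w_j)^2\le0.
\]

The second claim follows from Slepian's interpolation. Let $M_s=(1-s)I+sM$ for
$0\le s\le1$. The Gaussian density satisfies
$\frac d{ds}\phi_{M_s}=\sum_{i<j}m_{ij}\partial_i\partial_j\phi_{M_s}$, and hence
\[
 \frac d{ds}K(b;M_s)=\sum_{i<j}m_{ij}K_{ij}(b;M_s).
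\]
This is non-negative by~\eqref{eq:sign} and by~\eqref{eq:Kij} with $M_s$ in
place of $M$. At $s=0$, the variables $\sgn(X_i+b_i)$ are independent with means
$u_i$, so $K(b;I)=G(u)$ by multilinearity. Therefore $J(u)\ge G(u)$.
\end{proof}

To prove Theorem~\ref{thm:signed}, we apply in turn Lemma~\ref{lem:smoothing},
the inequality $G\le J$, and Proposition~\ref{prop:monotone} with $\Psi=J$:
\begin{align*}
 \E G\big(f_1(x_1),\dots,f_N(x_N)\big)
 &\le\E G\big(g_1(x_1),\dots,g_N(x_N)\big)+Ct\\
 &\le\E J\big(g_1(x_1),\dots,g_N(x_N)\big)+Ct\\
 &\le J(0)+C_t\,\tau^{t/2}+Ct.
\end{align*}
Neither constant depends on $n$. We choose $t$ so that $Ct\le\epsilon/2$, and
then $\tau$ so that $C_t\tau^{t/2}\le\epsilon/2$. This proves
Theorem~\ref{thm:signed}, and with it Theorems~\ref{thm:four}
and~\ref{thm:dominant}.

\section{Proof of Theorem~\ref{thm:many}}

We will use the standard estimates $2(1-\Phi(s))\le e^{-s^2/2}$ for $s\ge0$, and
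$1-\Phi(s)=e^{-(1+o(1))s^2/2}$ as $s\to\infty$.

We start with the upper bound. Let $\ell=\lfloor k/2\rfloor$. Every transitive
tournament has a dominant set of size $\ell$, so by Theorem~\ref{thm:dominant},
$R_k$ is at most the probability that $\Tmaj$ has one. Taking a union bound over
such sets and conditioning on $Y$ in~\eqref{eq:Tmaj}, we get
\begin{equation}\label{eq:cut}
 R_k\le2^k\,\E\prod_{a\le\ell<b\le2\ell}\Phi(Y_a-Y_b).
\end{equation}
Let $h=\sqrt{1.8\log k}$, and call one of these $\ell^2$ pairs \emph{weak} if
$Y_a-Y_b\le h$. If at least $\ell^2/10$ pairs are weak, then the product is at
most
\[
 \exp\big(-\ell^2(1-\Phi(h))/10\big)=\exp\big(-k^{1.1+o(1)}\big).
\]
To handle the other case, fix a partition of the $\ell^2$ pairs into $\ell$
perfect matchings. If fewer than $\ell^2/10$ pairs are weak, then one of these
matchings has at least $0.9\ell$ pairs that are not weak. Within a matching, the
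differences $Y_a-Y_b$ are independent with variance $2$, so each exceeds $h$
with probability at most $k^{-0.45}$. This case therefore has probability at
most $\ell\,2^\ell k^{-0.405\ell}$. It follows from~\eqref{eq:cut} that
$R_k\le k^{-(0.2025-o(1))k}$, which is at most $k^{-k/5}$ for large $k$.

For the lower bound, we divide the voters into $d=2k-1$ districts, indexed by
$\Z/d\Z$. Each district has $r$ voters, where $r$ is odd, so $n=dr$ is odd. For
$x\in\{-1,1\}^n$, let $s_j(x)$ be $\sqrt{3/r}$ times the sum of the votes in
district $j$. Put $\theta=\sqrt{12\log k}$, and record the landslides by setting
\[
 \sigma_j=\begin{cases}
 \sgn s_j(x)&\text{if }|s_j(x)|>\theta,\\
 0&\text{otherwise.}
 \end{cases}
\]
Let $\chi:\Z/d\Z\to\{-1,0,1\}$ be the odd function that equals $1$ on
$\{1,\dots,k-1\}$, and let
\[
 \Lambda(x)=d\sum_j\sigma_j
 +\sum_{i:\,\sigma_i=1}\ \sum_{j:\,\sigma_j=-1}\chi(j-i).
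\]
We define $f(x)=\sgn\Lambda(x)$ if $\Lambda(x)\ne0$, and let $f(x)$ be the
majority vote otherwise.

The function $f$ is odd, because $\chi$ is. Raising one $\sigma_j$ by $1$ adds
or removes at most $d-1$ terms of the double sum, so it strictly increases
$\Lambda$. It follows that $f$ is monotone. Moreover, $f$ is invariant under
rotating the districts and under permuting the voters within a district, and
these permutations generate a transitive group. The influences of a monotone
Boolean function are its Fourier coefficients of degree one. Here they are all
equal, so Parseval's identity shows that $f$ is $n^{-1/2}$-regular.

We apply $f$ to every pair of alternatives, and associate alternative
$a\in\{1,\dots,k\}$ with district $a$. Consider the event that for all $a\ne b$,
\begin{equation}\label{eq:event}
 s_a(x_{ab})>\theta
 \qquad\text{and}\qquad
 |s_j(x_{ab})|<\theta\ \text{ for all }j\notin\{a,b\}.
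\end{equation}
Since $x_{ba}=-x_{ab}$, on this event the vote $x_{ab}$ has $\sigma_a=1$,
$\sigma_b=-1$ and no other landslides. For $a<b$ we then have
$\Lambda(x_{ab})=\chi(b-a)=1$, so $T_f$ is the linear order
$1\to2\to\cdots\to k$. Because the rule uses a single odd function, all $k!$
linear orders are equally likely. Hence $T_f$ is transitive with probability at
least $k!$ times that of~\eqref{eq:event}.

As $r\to\infty$, the variables $s_j(x_{ab})$ converge jointly in law to
$Y_a^j-Y_b^j+Z_{ab}^j$, where the families $(Y^j,Z^j)$ are independent copies of
the one in~\eqref{eq:Tmaj}. The conditions~\eqref{eq:event} define an open set,
so the lower limit of their probability is at least their probability in the
Gaussian model. With $\theta'=2\sqrt{\log k}$, the Gaussian event is implied by
the following three conditions:
\begin{enumerate}
\item[(i)] $Y_a^a>\theta+\theta'$ for all $a$;
\item[(ii)] $|Z_{ab}^a-Y_b^a|<\theta'$ for all $a\ne b$;
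\item[(iii)] $|Y_a^j-Y_b^j+Z_{ab}^j|<\theta$ for all $a<b$ and
$j\notin\{a,b\}$.
\end{enumerate}
There are at most $k^2$ inequalities in (ii), and each fails with probability at
most $e^{-\theta'^2/4}=k^{-1}$. There are at most $k^3$ in (iii), and each fails
with probability at most $e^{-\theta^2/6}=k^{-2}$. \v{S}id\'ak's
inequality~\cite{Sidak} states that
$\Pr(|W_i|<c_i\text{ for all }i)\ge\prod_i\Pr(|W_i|<c_i)$ for any centered
Gaussian vector $W$. So (ii) and (iii) hold together with probability at least
\[
 (1-k^{-1})^{k^2}(1-k^{-2})^{k^3}\ge e^{-4k}.
\]
Neither of them involves any $Y_a^a$, so they are independent of (i). Since
$(\theta+\theta')^2/2=(8+4\sqrt3)\log k$, we conclude that
\[
 R_k\ge k!\,e^{-4k}\big(1-\Phi(\theta+\theta')\big)^k
 =k^{-(7+4\sqrt3+o(1))k}.
\]
As $7+4\sqrt3<14$, this is the required lower bound. Comparing it
with~\eqref{eq:five-thirds} completes the proof of Theorem~\ref{thm:many}.

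We close by showing that the exponent $5/3$ reflects the fact that majority
uses only one district, and that two districts are already enough to improve it.
The case $d=1$ of the argument also reproves the upper bound
in~\eqref{eq:five-thirds}, which is the only part of that estimate used above.

Let $F:\R^d\to\{-1,1\}$ be odd and continuous almost everywhere. If we apply $F$
to the margins $(s_1,\dots,s_d)$ of $d$ equal districts, the resulting
tournaments converge in law to the one in which $a\to b$ when
$F(Y_a-Y_b+Z_{ab})=1$. Here $Y_a$ and $Z_{ab}$ are now standard Gaussian vectors
in $\R^d$. Let $R_{k,d}$ be the supremum, over $F$, of the probability that this
tournament is transitive.

\begin{proposition}\label{prop:districts}
For every $d\ge1$ there are $c,C>0$ such that for all sufficiently large $k$,
\[
 \exp\big(-Ck^{\frac{d+4}{d+2}}\log k\big)\le R_{k,d}
 \le\exp\big(-ck^{\frac{d+4}{d+2}}\big).
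\]
\end{proposition}

\begin{proof}
Given $Y$, the edges are independent, and $a\to b$ with probability
$p(Y_a-Y_b)$, where $p(y)=\Pr(F(y+Z_{12})=1)$. We have $p(0)=1/2$ by oddness.
Translating a standard Gaussian vector by $y$ changes its law by at most
$|y|/\sqrt{2\pi}$ in total variation, so
\begin{equation}\label{eq:p}
 1/4\le p(y)\le3/4\qquad\text{whenever }|y|\le1/2.
\end{equation}
Let $L=\lceil k^{1/(d+2)}\rceil$, so that $kL^2$ and $k^2/L^d$ are both of order
$k^{(d+4)/(d+2)}$. Implicit constants below depend only on $d$.

The probability that at least $k/2$ of the $Y_a$ lie outside $[-L,L]^d$ is at
most $2^k(de^{-L^2/2})^{k/2}$. Partition this cube into $O(L^d)$ cells of
diameter at most $1/2$. If at least $k/2$ of the $Y_a$ lie in the cube then, by
the Cauchy--Schwarz inequality, $\Omega(k^2/L^d)$ pairs share a cell.
By~\eqref{eq:p}, each of the $k!$ transitive tournaments then has conditional
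probability at most $(3/4)^{\Omega(k^2/L^d)}$. This proves the upper bound.

For the lower bound, put $\theta=1+3\sqrt{\log k}$. Let $F(y)$ be the sign of
the first coordinate of $y$ whose absolute value exceeds $\theta$, or the sign
of $y_d$ if there is none. Assign the alternatives to points of the grid
$2\theta\{1,\dots,L\}^d$, with at most $\lceil k/L^d\rceil$ at each point. Rank
them in decreasing lexicographic order of their points, breaking ties
arbitrarily. With probability $\exp(-O(kL^2\log k))$, every $Y_a$ is within
$1/4$ of its assigned point, and we condition on such a $Y$.

An edge between alternatives at different points agrees with our ranking
whenever all the coordinates of $Z_{ab}$ are less than $\theta-1/2$ in absolute
value. For large $k$, this holds for all such edges with probability at least
$1/2$. There are $O(k^2/L^d)$ other edges, and by~\eqref{eq:p} each agrees with
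the ranking with probability at least $1/4$. Multiplying these probabilities
gives the lower bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bell} C.~E. Bell.
A random voting graph almost surely has a Hamiltonian cycle when the number of
alternatives is large. \emph{Econometrica} 49 (1981).

\bibitem{Borell} C.~Borell.
Geometric bounds on the Ornstein--Uhlenbeck velocity process.
\emph{Z. Wahrsch. Verw. Gebiete} 70 (1985).

\bibitem{BH} A.~Burchard and H.~Hajaiej.
Rearrangement inequalities for functionals with monotone integrands.
\emph{J. Funct. Anal.} 233 (2006).

\bibitem{DMN} A.~De, E.~Mossel and J.~Neeman.
Majority is stablest: discrete and SoS. \emph{Theory Comput.} 12 (2016).

\bibitem{IM} M.~Isaksson and E.~Mossel.
Maximally stable Gaussian partitions with discrete applications.
\emph{Israel J. Math.} 189 (2012).

\bibitem{Kahane} J.-P. Kahane.
Une in\'egalit\'e du type de Slepian et Gordon sur les processus gaussiens.
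\emph{Israel J. Math.} 55 (1986).

\bibitem{Kalai} G.~Kalai.
A Fourier-theoretic perspective on the Condorcet paradox and Arrow's theorem.
\emph{Adv. in Appl. Math.} 29 (2002).

\bibitem{Mossel} E.~Mossel.
Gaussian bounds for noise correlation of functions.
\emph{Geom. Funct. Anal.} 19 (2010).

\bibitem{MN} E.~Mossel and J.~Neeman.
Robust optimality of Gaussian noise stability.
\emph{J. Eur. Math. Soc.} 17 (2015).

\bibitem{MOO} E.~Mossel, R.~O'Donnell and K.~Oleszkiewicz.
Noise stability of functions with low influences: invariance and optimality.
\emph{Ann. of Math.} 171 (2010).

\bibitem{Neeman} J.~Neeman.
A multidimensional version of noise stability.
\emph{Electron. Commun. Probab.} 19 (2014).

\bibitem{ODonnell} R.~O'Donnell.
\emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem{Sidak} Z.~\v{S}id\'ak.
Rectangular confidence regions for the means of multivariate normal
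distributions. \emph{J. Amer. Statist. Assoc.} 62 (1967).

\end{thebibliography}

\end{document}
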